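# Spin gap of the lightly doped t-J two-leg ladder in the thermodynamic limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spin gap of a lightly doped t-J ladder is usually inferred from the spectrum with two holes. We prove two theorems about it at finite hole density, where the charge sector is gapless. For large rung exchange $J'$ and small leg exchange, the spin gap and the pair binding energy equal $J'-2t'-4t+o(1)$ at every doping $0<\delta<1$. This lies $2t$ below the two-hole value, however small the doping, because a quasiparticle binds a cluster of hole pairs. For arbitrary couplings, we assume that the undoped ladder has a unique gapped ground state and does not phase separate on doping. We then show that the spin gap converges as $\delta\to0$ to the lowest spin threshold over all finite numbers of holes. Both proofs localize a spin excitation within $R$ rungs at an energy cost $O(1/R)$, independent of the system size.

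## I. Introduction

Holes doped into a two-leg ladder form pairs, and the resulting liquid is believed to keep the spin gap of its insulating parent [1–4]. Troyer, Tsunetsugu and Rice [1] developed this Luther-Emery picture by diagonalizing ladders of up to ten rungs, mostly with one or two holes. They found that the spin gap drops discontinuously on doping, because a pair can break into two quasiparticles. For strong rung exchange they obtained the pair breaking energy

$$E_B\approx J'-2t'-2t. \tag{1}$$

Later work identified the two-hole spin gap as the smallest of three energies, those of a magnon, a broken pair, and a magnon bound to a pair [5,6]. Density matrix renormalization calculations find a spin gap at finite doping [7], and pairing has been observed with cold atoms [8].

Two holes on a long ladder have zero density, so the relation between their spectrum and that of the liquid needs justification. Rigorous results on gaps and their stability [9–11] do not supply it. They concern a gap in the entire spectrum, which closes as soon as holes enter. We are not aware of an earlier theorem on the spin gap of this model at finite density.

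We consider a ring of $L$ rungs with

$$
\begin{aligned}
H={}&-t\sum_{x,a,\sigma}(c^\dagger_{xa\sigma}c_{x+1,a\sigma}+{\rm H.c.})
+J\sum_{x,a}\left({\bf S}_{xa}\!\cdot{\bf S}_{x+1,a}-\tfrac14n_{xa}n_{x+1,a}\right)\\
&-t'\sum_{x,\sigma}(c^\dagger_{x1\sigma}c_{x2\sigma}+{\rm H.c.})
+J'\sum_x\left({\bf S}_{x1}\!\cdot{\bf S}_{x2}-\tfrac14n_{x1}n_{x2}\right),
\end{aligned}\tag{2}
$$

restricted to states without double occupancy. We take $t>0$ and $t'\ge0$. The number of **holes** is $N$, the doping is $\delta=N/2L$, and the total spin is $S$. "Bond $y$" joins rungs $y$ and $y+1$. The leg terms on one bond have norm at most $v=2(t+|J|)$.

A Jordan-Wigner transformation turns Eq. (2) into a nearest-neighbor chain of nine-state sites, up to the sign of the hopping that closes the ring. This sign changes the lowest energy in each sector $(N,S)$ by $O(t/L)$. To see this, apply the two twists $\exp(\pm i\pi\sum_{x,a} x\,n_{xa}/L)$ and average the energies. We therefore use the periodic nine-state chain in Secs. II–IV. The results hold for both periodic and antiperiodic electrons.

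Section II proves the localization estimate. Section III treats large $J'$ without further assumptions and shows that Eq. (1) is not the low doping limit of the binding energy. Section IV gives the correct limit for general couplings under two hypotheses. Section V derives the consequences for correlation functions.

## II. Localization of a Spin Excitation

Let $\eta_x$ be the eigenvalue of $S^z_{x1}+S^z_{x2}$. Extend the configuration $\eta$ periodically, and define heights on the bonds, up to a constant, by $h_y-h_{y-1}=\eta_y$. Then $h_{y+L}=h_y+S^z$, so a state with $S^z\neq0$ must contain a step in the height.

In Sec. IV we will need to subtract the fluctuations of the spin background. Let $f_y$ be the translates of a function, with values in $\frac12\mathbb Z$, of the $2w$ variables $\eta_x$ nearest to bond $y$. The choice $f=0$, $w=0$ is allowed. Put

$$\hat h_y=h_y-f_y,\qquad b=2w+1 .$$

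A leg term changes at most $b$ of the heights $\hat h_y$ per period. A rung term changes none.

For a window $I$ of consecutive bonds, let $p_c(I)$ be the fraction of $y\in I$ with $\hat h_y>c$. Define

$$m(I)=\max_c\,\min\{p_c(I),1-p_c(I)\}.$$

This depends only on $\eta$. If $|I|\le L$, a leg term changes it by at most $b/|I|$.

**Lemma 1.** *Let $\max(64,b)\le R\le L$, and let $\Psi$ be a unit vector with definite $N$ and definite $S^z\ne0$. There are a window $I$ of $R$ bonds and a unit vector $\psi$ with the same $N$ and $S^z$, supported on configurations with $m(I)\ge\frac14$, such that*

$$\langle H\rangle_\psi\le\langle H\rangle_\Psi+Cvb^2/R. \tag{3}$$

*The constant $C$ is absolute.*

*Proof.* For real functions $\chi_\alpha(\eta)$ with $\sum_\alpha\chi_\alpha^2=1$, we use the IMS identity [12]

$$\sum_\alpha\chi_\alpha H\chi_\alpha-H=-\tfrac12\sum_\alpha[\chi_\alpha,[\chi_\alpha,H]]. \tag{4}$$

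Rung terms do not contribute. Split a leg term according to the $S^z$ it transfers. There are at most four parts with nonzero transfer. Each has norm at most $v$ and sends $\eta$ to a definite $\eta'$. The contribution of one bond to Eq. (4) therefore has norm at most

$$2v\max_{\eta\to\eta'}\sum_\alpha[\chi_\alpha(\eta)-\chi_\alpha(\eta')]^2. \tag{5}$$

Set $r_k=2^kR$ and $\beta_k=2^{-k/4}/64$. We select nested windows of lengths $r_k$, with $k$ decreasing to zero.

Suppose a window $I$ of length $2r_k$ has been selected, and drop the index $k$. Take at most $C/\beta$ subwindows $I_\alpha$ of length $r$, including both halves of $I$, whose starting points are at most $\beta r$ apart. For any $c$, the value $p_c(I)$ lies between the values for the two halves. Consecutive values $p_c(I_\alpha)$ differ by at most $\beta$. Hence, in every configuration, some $\alpha$ has $m(I_\alpha)\ge m(I)-\beta$. Define

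$$g_\alpha=\max\{0,\,m(I_\alpha)-m(I)+2\beta\},\qquad \chi_\alpha=g_\alpha/|g|,$$

where $|g|\ge\beta$ is the Euclidean norm.

A leg term changes each $g_\alpha$ by at most $2b/r$. The map $g\mapsto g/|g|$ has Lipschitz constant $1/\beta$ on $|g|\ge\beta$. Thus expression (5) is at most $Cvb^2/(\beta^3r^2)$, and at most $3r$ bonds contribute. By Eq. (4), multiplying the current state by a suitable $\chi_\alpha$ and normalizing raises its energy by at most

$$\frac{Cvb^2}{\beta_k^3r_k}=\frac{C'vb^2}{R}\,2^{-k/4}. \tag{6}$$

On the support of the new state, $m(I_\alpha)>m(I)-2\beta_k$.

To start the process, choose $k$ with $L/2<r_k\le L$. Place windows of length $r_k$ around the whole ring, with starting points at most $\beta_kr_k$ apart. As a window slides along the periodic extension, $p_0$ passes between $0$ and $1$, because $S^z\ne0$. Since $m$ is unchanged by a shift through $L$, one of our windows has $m\ge\frac12-\beta_k$. The same construction then applies with $m(I)$ replaced by $\frac12$.

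Summing Eq. (6) over $k$ gives Eq. (3). The final window has $m\ge\frac12-2\sum_k\beta_k>\frac14$. ∎

## III. Hole Pairing and Spin Gap at Large $J'$

Let $E(N,s)$ be the lowest energy with $N$ holes and $S\ge s$, and write $E(N)=E(N,0)$. For even $N$ define

$$\Delta_S(N)=E(N,1)-E(N),\qquad E_B(N)=2E(N-1)-E(N)-E(N-2).$$

At large $J'$ almost all rungs are singlets or empty, and a quasiparticle is a rung with one bonding electron. It changes places with a singlet with amplitude $t/2$, which leads to Eq. (1). It changes places with an empty rung with amplitude $t$. It can therefore lower its kinetic energy from $-t$ to nearly $-2t$ by collecting hole pairs, each of which has only a small energy of order $t^2/J'$ or $J$ to lose. This self-trapping resembles that of a Nagaoka polaron [13]. We now prove that it determines the gap.

**Theorem 1.** *Fix $t$ and $t'$. For every $\zeta>0$ there are positive $J'_0$, $J_0$ and $N_0$ such that*

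$$|\Delta_S(N)-(J'-2t'-4t)|<\zeta,\qquad |E_B(N)-(J'-2t'-4t)|<\zeta \tag{7}$$

*for all $J'\ge J_0'$, all $|J|\le J_0$, all $L$, and all even $N$ with $N_0\le N\le2L-2$.*

Since $N_0$ is independent of $L$, Eq. (7) covers every density $0<\delta<1$ at fixed couplings.

For the proof, take any sequence with $J'\to\infty$, $J\to0$ and $L\to\infty$. An error is written $o(1)$ if it vanishes, uniformly in $N$, when we first follow the sequence at fixed window length $R$ and then let $R\to\infty$. In Subsections A–C one bond may be switched off, which does not affect Lemma 1. Their conclusions thus hold for open ladders too.

### A. Cutting out a segment

Set $q_x=0$ for a singlet or empty rung, $q_x=1$ for a rung with one electron, and $q_x=2$ for a triplet. Then

$$\tilde H\equiv H-\tfrac12J'N+J'L=\tfrac12J'\sum_xq_x+W,$$

where $W$ consists of the $t$, $t'$ and $J$ terms. Write $F(N,s)$ and $F(N)$ for the lowest energies of $\tilde H$. They can replace $E$ in $\Delta_S$ and $E_B$. Put

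$$\Lambda=\tfrac12J'-t'-2t .$$

Consider an isolated segment $Y$ of at most $3R$ rungs. The number $Q_Y=\sum_{x\in Y}q_x$ has the parity of its hole number. The part of the hopping on bond $y$ that conserves $Q_Y$ also conserves $q_y+q_{y+1}$. It vanishes when this sum is $0$. When the sum is $1$, the four sites hold one or three electrons, only one leg can hop, and the norm is at most $t$. In every case the norm is at most $2t$.

It follows that the block of $W$ with $Q_Y=Q$ is bounded below by $-(t'+2t)Q-o(1)$. As $W$ is bounded on $Y$ and $J'\to\infty$, first order perturbation theory gives

$$\langle\tilde H_Y\rangle\ge Q_0\Lambda-o(1)\quad\text{in states with }Q_Y\ge Q_0,\qquad Q_0=0,1,2. \tag{8}$$

Now let $\psi$ have $N$ holes and energy at most $F(N)+2J'$. Take $R$ consecutive rungs $I$, and extend them by $R$ rungs on each side to a segment $X$. Measure the hole number in $X$, and replace the state there by a product of rung states with that hole number and $Q_X\le1$. The new energy is at least $F(N)$. Therefore

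$$\tfrac12J'(\langle Q_X\rangle_\psi-1)\le2J'+O(R),$$

so $\langle Q_X\rangle_\psi\le6$ for large $J'$.

Each flank of $X$ then contains a bond where $q_y+q_{y+1}>0$ has probability $O(1/R)$. The hopping has no matrix elements between states with $q_y=q_{y+1}=0$. Its expectation on such a bond is thus $O(t/\sqrt R)$.

Cut these two bonds, and let $Y\supset I$ be the segment between them. Let $G(N')$ be the ground state energy of the remaining open ladder with $N'$ holes. Decomposing $\psi$ by the number $n$ of holes in $Y$, we find from Eq. (8) that, for some $n$ of nonzero probability,

$$\langle\tilde H\rangle_\psi\ge G(N-n)-o(1)+
\begin{cases}
\Lambda,& n\text{ odd},\\
0,& n\text{ even},\\
2\Lambda,& n\text{ even and }Q_I\ge1\text{ with certainty}.
\end{cases}\tag{9}$$

Conversely, filling $Y$ with singlets and empty rungs gives

$$F(N'+n')\le G(N')+o(1)\qquad(n'\text{ even},\ 0\le n'\le2|Y|). \tag{10}$$

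The hopping across the cuts has zero expectation in this trial state, since $Y$ has a definite particle number.

### B. Lower bounds

Apply Lemma 1 with $f=0$ to a ground state with odd $N$. The resulting window contains a rung with $\eta_x\ne0$, so $Q_I\ge1$ with certainty. An even $n$ in Eq. (9) would give $F(N)\ge F(N)+2\Lambda-o(1)$ by Eq. (10), which is impossible. Hence $n$ is odd, and the choices $n'=n\pm1$ give

$$F(N)\ge F(N\pm1)+\Lambda-o(1)\qquad(N\text{ odd}). \tag{11}$$

For even $N$, start instead from the lowest state with $S^z\ge1$. We may assume $F(N,1)\le F(N)+J'$, since otherwise the next bound is immediate. Even $n$ gives the lower bound $F(N)+2\Lambda-o(1)$. Odd $n$ gives $F(N-1)+\Lambda-o(1)$, to which we apply Eq. (11). In both cases

$$F(N,1)\ge F(N)+2\Lambda-o(1)\qquad(N\text{ even}). \tag{12}$$

### C. Adding and removing a pair

Take a ground state with even $N\ge2$. Let $N_I$ count the holes in a window of $R$ rungs. Use Eq. (4) with $\chi_I=(N_I/RN)^{1/2}$, where $I$ runs over all $L$ windows.

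A hop changes two of the $N_I$ by one, so the squared changes of the $\chi_I$ sum to at most $2/(RN)$. The hop acts only when its bond contains a hole, and there are at most $2N$ such bonds. The total error is therefore $O(t/R)$. We obtain a state of energy $F(N)+o(1)$ with $N_I\ge1$ for some $I$.

Apply Eq. (9) to this state. Odd $n$ would contradict Eqs. (10) and (11). So $n\ge2$ is even, and $n'=n-2$ gives $F(N-2)\le F(N)+o(1)$. Localizing an electron in the ground state with $N-2$ holes gives the opposite inequality in the same way. Thus

$$\max_{N\ {\rm even}}|F(N)-F(N-2)|\to0 \tag{13}$$

along the sequence. This statement no longer involves $R$.

### D. Upper bounds

Cut the ground state of the ring with even $N$, where $6R\le N\le2L-2$. As above, $F(N)\ge G(N-n)-o(1)$ for some even $n$. Let $\ell=|Y|$, so that $R\le\ell\le3R$. Applying Eq. (13) at most $\ell$ times to the remaining open ladder gives

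$$G(N-2\ell),\ G(N-2\ell+2)\le F(N)+o(1).$$

In the first case place one up-spin electron in the otherwise empty segment $Y$. In the second place two, and choose $S^z\ge0$ outside $Y$. Electrons with parallel spins are free. Each of the two lowest bonding modes contributes $\Lambda+O(t/\ell^2)$ to $\tilde H$. Hence

$$F(N-1)\le F(N)+\Lambda+o(1),\qquad F(N,1)\le F(N)+2\Lambda+o(1).$$

Together with Eqs. (11)–(13), these bounds prove Theorem 1. ∎

## IV. The Low Doping Limit at General Couplings

### A. Thresholds with finitely many holes

We now fix arbitrary couplings. Let $u(\delta)$ be the minimum energy per site among translation invariant states of doping $\delta$. It is convex, and holes enter at the chemical potential $\mu_c=u'(0^+)$. We make two assumptions.

**(A)** The infinite undoped Heisenberg ladder has a unique translation invariant ground state $\omega$, and it is gapped. That is, for some $\Delta_0>0$ and all local spin operators $A$,

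$$\omega(A^\dagger[H,A])\ge\Delta_0\left[\omega(A^\dagger A)-|\omega(A)|^2\right].$$

**(B)** There is no phase separation at half filling: $u(\delta)>u(0)+\mu_c\delta$ for all $\delta>0$.

Condition (A) is a theorem for small $J/J'$ [9]. Condition (B) says that $\delta\to0$ as $\mu\downarrow\mu_c$, so that a lightly doped phase exists. At the isotropic couplings $J/t=J'/t=0.3$ and $0.5$, both are supported by the numerical results reported and reviewed in Ref. [1].

Put $K(\mu)=H-\mu N$. We use two published results.

1. A translation invariant state is a ground state if and only if it minimizes the energy density [14]. Thus $\omega$ is the only such ground state of $K(\mu_c)$. By uniqueness it is invariant under spin rotations.
2. A ground state of a finite range chain that is gapped as in (A) is pure and has the split property [15]. This means that its Hilbert space factors into spaces for the left and right half chains. Both properties persist when we add to each site the unoccupied states that contain holes.

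Let $\mathcal H$ be the Hilbert space generated from $\omega$ by all local operators, including those that create holes. Let $\Omega\in\mathcal H$ represent $\omega$. On $\mathcal H$, $K(\mu_c)$ defines a Hamiltonian $\mathcal K\ge0$ with $\mathcal K\Omega=0$. The vectors $A\Omega$ with $A$ local form a core for it.

Let $e_n(s)$ be the bottom of the spectrum of $H$ on $\mathcal H$ with $n$ holes and $S\ge s$, measured from the undoped state. Define

$$\varepsilon_s=\inf_{n\ge0}\,[e_n(s)-n\mu_c]. \tag{14}$$

We also have $\mu_c=\inf_{n\ge1}e_n(0)/n$, because both sides are the largest $\mu$ for which $\omega$ is a ground state of $K(\mu)$. So Eq. (14) involves only spectra with finitely many holes.

On the ring, define

$$\Gamma_s(L,\mu)=\min_{S\ge s}K(\mu)-\min K(\mu).$$

At fixed chemical potential, $\Gamma_1$ is the spin gap. The gap $\Gamma_{1/2}$ also takes single quasiparticles into account.

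**Theorem 2.** *Under (A) and (B), for every $s=\frac12,1,\frac32,\dots$,*

$$\lim_{L\to\infty,\ \mu\to\mu_c}\Gamma_s(L,\mu)=\varepsilon_s. \tag{15}$$

*The limit is joint. In particular, one may first let $L\to\infty$ at finite doping and then let the doping vanish.*

To prove the lower bound, we will localize the excitation and transplant it into undoped ladders, where its energy is governed by Eq. (14). This requires two properties of the undoped state.

### B. Properties of the undoped ladder

The first property follows from the standard argument for bounded fluctuations, as used in Ref. [16].

**Lemma 2.** *For every $\zeta>0$, the function $f$ of Sec. II can be chosen so that, in the state $\omega$, ${\rm Prob}(\hat h_y\ne\hat h_z)\le\zeta$ for all $y,z$.*

*Proof.* Let $Z=h_r-h_0$, which has mean zero. Condition (A) gives $\Delta_0\,\omega(Z^2)\le\frac12\omega([Z,[H,Z]])$. Only two bonds contribute on the right, so $\omega(Z^2)$ is bounded uniformly in $r$.

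The functions $-r^{-1}\sum_{k=1}^r(h_k-h_0)$ therefore have a weak limit point $g$ in $L^2$. Its translates satisfy $g_y-g_{y-1}=\eta_y$, so $h_y-g_y$ is independent of $y$. Modulo $\frac12$, the function $g$ is translation invariant. It is then constant modulo $\frac12$, because the pure state $\omega$ clusters. Subtracting this constant, we may assume $g\in\frac12\mathbb Z$.

Finally, take the conditional expectation of $g$ given sufficiently many rungs, and round it to $\frac12\mathbb Z$. This gives a local $f$ with ${\rm Prob}(f\ne g)\le\zeta/2$. ∎

Next take two copies of the infinite ladder, with $\Omega_2=\Omega\otimes\Omega$ and $\mathcal K_2=\mathcal K\otimes1+1\otimes\mathcal K$. By the split property, a unitary $\Sigma$ exchanges their right halves (compare Ref. [17]).

**Lemma 3.** *For every $\zeta>0$ there is a local unitary $V$ on the two copies, commuting with their total $S^z$, such that $\|V\Sigma\Omega_2-\Omega_2\|\le\zeta$. Moreover, the operator*

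$$\mathcal E=(V\Sigma)^\dagger\mathcal K_2V\Sigma-\mathcal K_2$$

*equals the local operator obtained by computing this difference term by term, and $\langle\Omega_2|\mathcal E|\Omega_2\rangle\le\zeta$. The same holds for the exchange of the left halves.*

*Proof.* The exchange alters only the term on the cut bond. Call the change $B$, so that $\Sigma B\Sigma=-B$. The operators $\Sigma\mathcal K_2\Sigma$ and $\mathcal K_2+B$ generate the same dynamics of observables. By irreducibility they differ by a constant, and conjugating again by $\Sigma$ shows that it is zero. This proves the term by term formula. It also shows that $\Xi=\Sigma\Omega_2$ lies in the domain of $\mathcal K_2$.

Irreducibility likewise shows that $\Sigma$ commutes with spin rotations up to a character of SU(2). Such a character is trivial, so $\Xi$ has $S^z=0$.

Approximate $\Xi$, in the graph norm of $\mathcal K_2$, by a unit vector

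$$\phi=e^{i\alpha}(\cos\theta\,\Omega_2+\sin\theta\,A\Omega_2),\qquad0\le\theta\le\pi/2.$$

Here $A$ is local and commutes with $S^z$, and $A\Omega_2$ is a unit vector orthogonal to $\Omega_2$. Let $P$ project onto $\Omega_2$, and put $T=\theta(AP-PA^\dagger)$. Then

$$e^{-T}\phi=e^{i\alpha}\Omega_2,\qquad\|[\mathcal K_2,T]\|\le\pi\|\mathcal K_2\phi\|.$$

The unitaries $e^{-T}$ thus stay bounded in graph norm as $\phi\to\Xi$. We can therefore fix $\phi$ so that $e^{-i\alpha}e^{-T}\Xi$ is within $\zeta/2$ of $\Omega_2$ in that norm.

It remains to make $T$ local. By Kaplansky's density theorem, $P$ is a strong limit of self-adjoint quasi-local contractions. Since $P$ is stationary, averaging these over a time $\tau$ preserves the convergence. It also bounds their commutators with $\mathcal K_2$ by $2/\tau$. Take a diagonal sequence with $\tau\to\infty$. Approximate its terms by local operators, which form a core for $[\mathcal K_2,\cdot\,]$, and average over rotations about the $z$ axis. This gives uniformly bounded, local, self-adjoint $P_k$ commuting with $S^z$, with

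$$P_k\to P\ \text{ strongly},\qquad\|[\mathcal K_2,P_k]\|\to0 .$$

For $T_k=\theta(AP_k-P_kA^\dagger)$, both $T_k\to T$ and $[\mathcal K_2,T_k]\to[\mathcal K_2,T]$ hold strongly and boundedly. Duhamel's formula then gives $e^{-T_k}\Xi\to e^{-T}\Xi$ in graph norm. Take $V=e^{-i\alpha}e^{-T_k}$ with $k$ large. Then $\langle\Omega_2|\mathcal E|\Omega_2\rangle\le\|\mathcal K_2V\Xi\|\le\zeta$.

The left exchange is $\Sigma$ times the exchange of the entire copies. The latter fixes $\Omega_2$ and $\mathcal K_2$, so the same $V$ works. ∎

### C. Proof of Theorem 2

Fix a sequence $L\to\infty$, $\mu\to\mu_c$. In this subsection $o(1)$ refers to that sequence.

**Upper bound.** Choose ground states of $K(\mu)$ with definite momentum and definite $S^z\ge0$. Their local limit points are translation invariant ground states of $K(\mu_c)$, so they converge to $\omega$. Apply a local operator $A$ that raises $S^z$ by a fixed amount $j\ge s$. The excitation energy of the resulting state tends to $\langle A\Omega|\mathcal K|A\Omega\rangle/\|A\Omega\|^2$. Minimizing over $A$ gives $\limsup\Gamma_s\le\varepsilon_s$.

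Placing two such operators far apart and using clustering gives

$$\varepsilon_{s+s'}\le\varepsilon_s+\varepsilon_{s'}. \tag{16}$$

Removing one electron shows that $\varepsilon_{1/2}$ is finite, so all $\varepsilon_s$ are finite. They are nondecreasing in $s$.

**Lower bound.** We use induction on $2s$, starting from $\Gamma_0=\varepsilon_0=0$. Fix an integer $M\ge2$ and $\zeta>0$. Take $f$ and $V$ from Lemmas 2 and 3. If $V$ acts within $D_0$ rungs of the cut, put $D=D_0+w+2$.

Choose $R\to\infty$ slowly enough that $R\le L/2$ and $R|\mu-\mu_c|\to0$. Lemma 1 provides a window $I$ and a state $\psi$ with

$$S^z\ge s,\qquad m(I)\ge\tfrac14,\qquad\langle K(\mu)\rangle_\psi\le\min K(\mu)+\Gamma_s+o(1). \tag{17}$$

*Step 1: most of the window looks undoped.* Replacing $\psi$ inside $I$ by the restriction of $\omega$ cannot bring the energy below $\min K(\mu)$. Since $\Gamma_s$ is bounded, the energy of $\psi$ inside $I$ exceeds that of $\omega$ by at most a constant.

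Now view $\psi$ from a uniformly random point $a\in I$. This defines a probability measure on the compact space of states. The mean of any limiting measure is translation invariant and minimizes the energy density of $K(\mu_c)$. It therefore equals $\omega$. As $\omega$ is pure, the limiting measure is concentrated at $\omega$. So for all but a fraction $o(1)$ of the points $a$, the reduced state within distance $3D$ of $a$ differs from that of $\omega$ by $o(1)$ in norm. Call these points good.

*Step 2: choosing the cuts.* Draw $M$ points independently from $I$. In a configuration with $m(I)\ge\frac14$, no height occurs on more than three quarters of $I$. The $M$ heights thus all agree with probability at most $(3/4)^{M-1}$. By averaging, there are fixed good points $a_1<\dots<a_M$, more than $6D$ apart, with

$${\rm Prob}_\psi(\hat h_{a_1}=\dots=\hat h_{a_M})\le(3/4)^{M-1}+o(1). \tag{18}$$

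*Step 3: transplanting the segments.* Introduce $M-1$ auxiliary infinite ladders, each in the state $\Omega$ with Hamiltonian $\mathcal K$. Exchange the rungs between bonds $a_i+D$ and $a_{i+1}-D$ with the corresponding rungs of ladder $i$. Then apply $V$ at each cut. Call the whole unitary $U$. It conserves the total $S^z$.

At $\mu=\mu_c$, the change of the total Hamiltonian under $U$ is one operator $\mathcal E$ per cut. The actual chemical potential adds $O(R|\mu-\mu_c|)$. Each cut lies near a good point, so Lemma 3 bounds the energy increase by $2M\zeta+o(1)$.

*Step 4: some spin has left the ring.* Let $j_i$ be the $S^z$ of auxiliary ladder $i$. Put $l=a_i+2D$ and $r=a_{i+1}-2D$. In terms of the heights of that ladder,

$$j_i=\big[j_i-\hat h_{a_{i+1}}+\hat h_{a_i}\big]+\big[\hat h_{a_{i+1}}-\hat h_r\big]+\big[\hat h_l-\hat h_{a_i}\big]+\big[\hat h_r-\hat h_l\big].$$

All these observables commute, so we may apply union bounds in the final state.

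The first bracket commutes with $U$. By Lemma 2 it is nonzero with probability at most $\zeta$. The second and third each involve only the neighborhood of one cut. By Lemmas 2 and 3, each is nonzero with probability at most $3\zeta+o(1)$.

The fourth brackets involve only transplanted rungs on which $V$ does not act. Their joint distribution is that of the same height differences in $\psi$. In $\psi$, each equality $\hat h_{a_i\pm2D}=\hat h_{a_i}$ fails with probability at most $\zeta+o(1)$. Equation (18) now gives

$${\rm Prob}(\text{all }j_i=0)\le(3/4)^{M-1}+9M\zeta+o(1). \tag{19}$$

*Step 5: the energy balance.* The total Hamiltonian conserves every $j_i$. Consider a sector with $\sigma=\sum_i|j_i|\ge\frac12$. By Eq. (16), the auxiliary ladders have energy at least $\varepsilon_\sigma$. The ring has spin at least $s'=\max(s-\sigma,0)<s$. By induction, its energy above $\min K(\mu)$ is at least $\varepsilon_{s'}-o(1)$. The sum is at least $\varepsilon_s-o(1)$. In the sector $\sigma=0$ the sum is nonnegative.

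Combining this with Eqs. (17) and (19) and Step 3, we obtain

$$\liminf\Gamma_s+2M\zeta\ge\left[1-(3/4)^{M-1}-9M\zeta\right]\varepsilon_s .$$

Let $\zeta\to0$ and then $M\to\infty$. ∎

### D. Comparison with two holes

Suppose holes enter as pairs, so that $\mu_c=e_2(0)/2$. For $s=1$, the term $n=0$ of Eq. (14) is the magnon gap. The term $n=2$ is the two-hole spin gap of Refs. [1,5,6]. Under (A) and (B), a downward jump found with two holes on the infinite ladder therefore survives in the thermodynamic limit.

The two-hole gap is, however, only an upper bound on the limit. It is exact precisely when no larger cluster gives a lower term. Theorem 1 shows that the two-hole value fails at large $J'$.

The effect already appears with three holes. To first order in $t$, a quasiparticle beside one pair moves on a chain with hopping $t/2$ and a single bond of strength $t$. This chain has a bound state whose amplitude halves at each step. Its energy is $-5t/4$, below the band edge $-t$.

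## V. Long Range Correlations

We return to the electron representation and consider either of two regimes:

- the regime of Theorem 1 with $J'$ sufficiently large, at any doping $0<\delta<1$;
- couplings satisfying (A), (B) and $\varepsilon_{1/2}>0$, with $\mu$ slightly above $\mu_c$.

**Corollary.** *For large $L$, every ground state is a singlet. Its spin correlations and its equal-time one-particle Green's function decay exponentially, uniformly in $L$. There is also a singlet excitation with energy $O(1/L)$ and momentum transfer $\pm2\pi\delta$.*

*Proof.* The singlet property follows from the gaps. Acting on a ground state with $S^\pm_{xa}$, $c_{xa\sigma}$ or $c^\dagger_{xa\sigma}$ gives a vector whose excitation energies exceed a fixed positive constant. In the first regime this holds for $\tilde H$ by Eqs. (11) and (12). In the second it holds for $K(\mu)$ by Theorem 2.

The exponential clustering argument [18] for $\langle\Psi|AB|\Psi\rangle$, with $\Psi$ an eigenstate, needs only the Lieb-Robinson bound and such a gap in the spectral supports of $A\Psi$ and $B\Psi$. It applies to both commuting and anticommuting local operators. This gives the decay.

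For the last statement, apply the twists $\exp(\pm2\pi i\sum_{x,a}x\,n_{xa\uparrow}/L)$ of Ref. [19] to a ground state of definite $N$ and momentum. One of them raises the energy by at most $O(1/L)$. It shifts the momentum by $2\pi(1-\delta)$ up to sign, which is nonzero modulo $2\pi$. The lowest state at the new momentum lies below the spin gap, so it is a singlet. ∎

## VI. Conclusions

At strong rung exchange and weak leg exchange, we have proved that the doped ladder has a spin gap, bound hole pairs and gapless singlet excitations at every finite doping. The spin gap and the binding energy are $J'-2t'-4t+o(1)$. The drop from the undoped gap is therefore $2t'+4t$ to leading order, compared with $2t'+2t$ for two holes. The thresholds in Theorem 1 are not explicit, and we do not claim that this asymptotic value applies at the couplings $J'/t=3$ and $5$ of Ref. [1].

For general couplings, Eq. (14) gives the exact low doping limit whenever the parent has a unique gapped ground state and the doping sets in continuously. The proof uses only finite local dimension, translation invariance, nearest-neighbor interactions and the spin and charge symmetries. It therefore applies equally to wider ladders.

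At isotropic coupling we have not proved (A), (B) or $\varepsilon_{1/2}>0$, and we have not addressed the power-law exponents or the symmetry of the pairs. Given (A) and (B), Theorem 2 reduces the spin gap at light doping to spectra with finitely many holes. Theorem 1 shows that those spectra must be examined beyond two holes.
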